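# A maximum-principle proof of Seppi's curvature estimate for minimal surfaces bounded by a quasicircle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Seppi proved that a minimal disc in $\mathbb H^3$ bounded by a $K$-quasicircle, with $K$ near $1$, has principal curvatures at most $C\log K$. We give a short proof from a classical distortion bound for plane quasiconformal maps and three applications of the second derivative test. It applies directly to every properly immersed minimal surface and gives explicit constants.

## 1. Introduction

Surfaces are smooth, without boundary, and properly immersed. Properness is the usual convention for this problem: it is used in the proof of the convex hull property in [S] and is explicit in [HLS]. We write $\pm\lambda$, with $\lambda\ge0$, for the principal curvatures of a minimal surface.

**Theorem.** *Let $\Gamma=\Psi(S^1)$, where $\Psi$ is a $K$-quasiconformal homeomorphism of $\widehat{\mathbb C}=\partial_\infty\mathbb H^3$ and $K\le1.0002$. Every properly immersed minimal surface $S$ in $\mathbb H^3$ with $\partial_\infty S\subset\Gamma$ satisfies*
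$$\|\lambda\|_\infty\le 680\,(K-1)\le700\log K .$$

This contains the main theorem of Seppi [S, Theorem A], which concerns embedded discs and has unspecified constants $K_0$ and $C$. Seppi defines the constant of a quasicircle as the infimum of the dilatations of those $\Psi$ that are conformal on one side of $S^1$. Passing to this infimum gives his statement with $C=700$ and any $K_0<1.0002$.

### Previous proofs

Seppi bounds the thickness of the convex hull of $\Gamma$ using Epstein surfaces, their relation to the Schwarzian derivative, and the Bers embedding. He then uses compactness theorems for quasiconformal maps and conformal harmonic maps to get a preliminary curvature bound and uniform Schauder estimates.

Huang, Lowe and Seppi [HLS, §1.4] point out that the compactness argument requires the disc to be stable. They obtain the estimate for all properly embedded minimal surfaces by adding two ingredients: the existence of an area-minimizing disc bounded by $\Gamma$, and a uniqueness theorem for minimal surfaces of small curvature. This combination is the simplest proof of the full statement that I know of.

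Jiang [J, §2] proves a qualitative analogue in $\mathbb H^n$, using area minimizers mod 2, Allard's theorem and a uniqueness theorem.

### What is new

The main difficulty is that lying in a thin slab does not bound the curvature of a minimal surface, since two sheets may be joined by a tiny neck. We exclude this directly, by a maximum principle for pairs of points. The proof has three steps.

1. Seen from any point of $S$, the curve $\Gamma$ is $O(K-1)$-close to a great circle (§3).
2. Short chords of $S$ have slope $O(K-1)$ relative to the plane of that circle. A two-point maximum principle carries this bound from scale $r$ to scale $r/2$ (§4).
3. A one-point maximum principle turns the slope bound into a curvature bound (§5).

The main new ingredient is Step 2. The short argument for Step 1 replaces the Epstein construction. The proof needs no Teichmüller theory, no Schauder estimates, and no existence, uniqueness, stability or compactness theorem for minimal surfaces. The constants, which are not explicit in [S] or [HLS], become explicit. I have not tried to optimize them.

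The use of a thin convex hull and of height functions satisfying $\Delta u=2u$ comes from [S]. Doubling the variables is a standard device for viscosity solutions [CIL] and in geometry [B]. Step 3 is a Bernstein-type argument in the style of [EH].

## 2. Notation and classical facts

We use the hyperboloid model in Minkowski space $(\mathbb R^{3,1},\langle\cdot,\cdot\rangle)$. Write $T_x=x^\perp$ for the tangent space of $\mathbb H^3$ at $x$, and $|v|^2=\langle v,v\rangle$. For $x,y\in\mathbb H^3$ put
$$c(x,y)=-\langle x,y\rangle=\cosh d(x,y),\qquad\text{so that}\qquad |x-y|^2=2\big(c(x,y)-1\big).$$
Points of $S$ and their images in $\mathbb H^3$ are denoted by the same letters.

Let $\nabla$ and $\Delta$ be the gradient and Laplacian of $S$, and let $N$ be a local unit normal. Minimality gives
$$\Delta x=2x,\qquad \Delta N=-2\lambda^2N,\qquad \Delta\log\lambda=-2-2\lambda^2\quad\text{where }\lambda>0. \tag{1}$$
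The first two identities follow from the Gauss–Weingarten and Codazzi equations. The third holds because the Hopf differential is holomorphic and $S$ has Gauss curvature $-1-\lambda^2$.

The only other input is the following classical fact about plane maps.

**Circular distortion.** *If $f$ is a $K$-quasiconformal homeomorphism of $\widehat{\mathbb C}$ fixing $0$ and $\infty$, then*
$$\max_{S^1}|f|\le e^{5(K-1)}\min_{S^1}|f|. \tag{2}$$

The sharp factor was found in [LVV]. It is at most $e^{a_0(K-1)}$ with $a_0=4.376\ldots$; see [AVV, Chapter 10].

## 3. The curve seen from the surface

For $x\in\mathbb H^3$, let $\Gamma_x$ be the set of unit vectors $\xi\in T_x$ that point to $\Gamma$. The endpoint of the ray in direction $\xi$ is represented by the null vector $x+\xi$. We call a linear function $u=\langle\cdot,p\rangle$ *nonnegative on $\Gamma$* if
$$u(x)+\langle\xi,p\rangle\ge0\qquad\text{for all }\xi\in\Gamma_x .$$
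This condition does not depend on $x$, since changing $x$ multiplies the null vectors by positive factors.

The first lemma is the usual convex hull property.

**Lemma 1.** *A linear function $u$ that is nonnegative on $\Gamma$ is nonnegative on $S$.*

*Proof.* Fix $o\in\mathbb H^3$ and $\delta>0$. The quotient $u/c(o,\cdot)$ is affine in the Klein model centred at $o$, and is nonnegative on $\Gamma$. Hence $u_\delta=u+\delta c(o,\cdot)$ is positive outside a compact subset of $S$. Since $\Delta u_\delta=2u_\delta$, it has no negative minimum, so $u_\delta\ge0$. Let $\delta\to0$. ∎

From now on, fix $\varepsilon>0$ with $5(K-1)\le\varepsilon\le10^{-3}$, and put
$$\theta=25\varepsilon\le\tfrac1{40}.$$
We will prove that $\lambda\le136\varepsilon$.

**Lemma 2.** *For every $x\in S$ there is a unit vector $n_x\in T_x$ such that:*

*(a) $|\langle\xi,n_x\rangle|\le\varepsilon$ for all $\xi\in\Gamma_x$;*

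*(b) every unit vector of $T_x$ orthogonal to $n_x$ is within distance $\varepsilon$ of $\Gamma_x$.*

*Proof.* Identify $\partial_\infty\mathbb H^3$ with the unit sphere of $T_x$. Let $\iota(z)=1/\bar z$ and $J=\Psi\circ\iota\circ\Psi^{-1}$. The map $\xi\mapsto-J(\xi)$ has degree $1$, so it has a fixed point $n_x$. Thus $n_x$ and $-n_x$ are the $\Psi$-images of two distinct points symmetric in $S^1$. After precomposing $\Psi$ with a Möbius map preserving $S^1$, we may take these points to be $0$ and $\infty$.

Choose a stereographic coordinate $\zeta$ on the target with poles $\pm n_x$ and equator $|\zeta|=1$, so that $\Psi$ fixes $0$ and $\infty$.

The curve $\Gamma_x$ meets the equator. Otherwise $\pm\langle\xi,n_x\rangle\ge\delta$ on $\Gamma_x$ for one sign and some $\delta>0$. Then $\langle\cdot,\pm n_x+\delta x\rangle$ would be nonnegative on $\Gamma$ and negative at $x$, contrary to Lemma 1.

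By (2), therefore, $\big|\log|\zeta|\big|\le\varepsilon$ on $\Gamma_x$. Latitude is a $1$-Lipschitz function of $\log|\zeta|$, so $\Gamma_x$ lies within angle $\varepsilon$ of the equator. This gives (a). Since $\Gamma_x$ separates the poles, it meets every meridian, which gives (b). ∎

No continuity of $x\mapsto n_x$ is needed. By (a) and Lemma 1,
$$|\langle y,n_x\rangle|\le\varepsilon\,c(x,y)\qquad\text{for all }x,y\in S. \tag{3}$$

**Height functions.** Given $o\in S$ and a sign, define
$$p=\pm n_o-2\varepsilon o,\qquad u(x)=\langle x,p\rangle=\pm\langle x,n_o\rangle+2\varepsilon\,c(o,x). \tag{4}$$
Then $u(o)=2\varepsilon$ and $|p|^2=1-4\varepsilon^2$. By (a), $u$ is nonnegative on $\Gamma$. By (3), $u\ge\varepsilon\,c(o,\cdot)$ on $S$. So **$u$ is positive on $S$ and has compact sublevel sets.**

For all $x\in S$ and $w\in T_x$, we have
$$|\langle w,p\rangle|\le |w|\,u(x)+\big(1+u(x)\big)\big(\varepsilon|w|+|\langle w,n_x\rangle|\big). \tag{5}$$
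Indeed, the projection of $p$ to $T_x$ has length $\sqrt{|p|^2+u(x)^2}\le1+u(x)$. Given a unit vector $e\in T_x$ orthogonal to $n_x$, choose $\xi\in\Gamma_x$ with $|e-\xi|\le\varepsilon$. Then
$$-\langle e,p\rangle=-\langle\xi,p\rangle+\langle\xi-e,p\rangle\le u(x)+\varepsilon\big(1+u(x)\big).$$
The same bound holds for $-e$. Splitting $w$ into its components orthogonal and parallel to $n_x$ gives (5).

## 4. Short chords have small slope

We first work out the second derivative test for a pair of points.

**Lemma 3.** *Let $a,m>0$ and $p\in\mathbb R^{3,1}$. Suppose that*
$$G(x,y)=\langle ax-y,p\rangle-m\big(c(x,y)-1\big)$$
*has a local maximum on $S\times S$ at $(x,y)$, and that $v=p-mx+\frac ma y$ is spacelike. Put $c=c(x,y)$, $\alpha=\langle x,v\rangle/|v|$ and $\beta=\langle y,v\rangle/|v|$. Then*
$$G(x,y)\le\frac m2\Big[(\alpha-\beta)^2+(c-1)(\alpha^2+\beta^2)\Big].$$

*Proof.* The vanishing of the first derivatives says that the planes $T_xS$ and $T_yS$ both lie in the three-dimensional space $v^\perp$. They therefore have orthonormal bases $e_1,e_2$ and $f_1,f_2$ with $e_1=f_1$ and $\bar c:=\langle e_2,f_2\rangle\ge0$.

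Consider the unit timelike vectors
$$\bar x=\frac{x-\alpha v/|v|}{\sqrt{1+\alpha^2}},\qquad \bar y=\frac{y-\beta v/|v|}{\sqrt{1+\beta^2}}.$$
Both $(e_2,\bar x)$ and $(f_2,\bar y)$ are orthonormal bases of the Lorentz plane $\{v,e_1\}^\perp$. Hence, with $s=(\alpha^2+\beta^2)/2$,
$$\bar c=|\langle\bar x,\bar y\rangle|=\frac{|c+\alpha\beta|}{\sqrt{(1+\alpha^2)(1+\beta^2)}}\ge\frac{c+\alpha\beta}{1+s}.$$

For $i=1,2$, move $x$ and $y$ simultaneously along geodesics of $S$ with initial velocities $e_i$ and $f_i$. Add the two second derivatives of $G$. Since $\Delta x=2x$, we get
$$0\ge2\langle ax-y,p\rangle-4mc+2m(1+\bar c)=2G-2m(c-\bar c).$$
As $cs\ge\alpha\beta$, it follows that
$$\frac Gm\le c-\bar c\le\frac{cs-\alpha\beta}{1+s}\le cs-\alpha\beta=\tfrac12(\alpha-\beta)^2+(c-1)s.\qquad∎$$

**Proposition 4.** *For every $r\in(0,\frac1{10}]$,*
$$|\langle y,n_x\rangle|\le23\,\varepsilon r\qquad\text{whenever }x,y\in S\text{ and }|x-y|\le r. \tag{$H_r$}$$

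*Proof.* For $r\in[\frac1{20},\frac1{10}]$ this follows from (3), since $c(x,y)\le1.005\le23r$. So it suffices to show that $(H_r)$ implies $(H_{r/2})$.

Assume $(H_r)$. Fix $o\in S$ and a sign, and take $u$ and $p$ from (4). Put $a=1-2r\ge\frac45$ and $m=2\theta/r$. On
$$D=\{(x,y)\in S\times S:\ |x-y|\le r\}$$
consider the function of Lemma 3:
$$G=a\,u(x)-u(y)-\sigma,\qquad \sigma=m(c-1)=\frac\theta r\,|x-y|^2\in[0,\theta r].$$
We claim that $G\le\varepsilon r$ on $D$. We may assume that $G$ is positive somewhere.

*The maximum is attained in the interior.* For $(x,y)\in D$, write $y=cx+w$ with $w\in T_x$. Then $|w|=\sqrt{c^2-1}\le1.01r$, and $|\langle w,n_x\rangle|\le23\varepsilon r$ by $(H_r)$. So (5) gives
$$u(x)-u(y)\le-\langle w,p\rangle\le\theta r+\tfrac32r\,u(x), \tag{6}$$
and therefore
$$G\le\theta r-\sigma-\tfrac12r\,u(x). \tag{7}$$
Thus $u(x)\le2\theta$ wherever $G\ge0$, so the set $\{G\ge0\}\subset D$ is compact. Hence $G$ attains a positive maximum at some $(x,y)\in D$. By (7), $\sigma<\theta r$ there, that is, $|x-y|<r$. So $(x,y)$ is a local maximum on $S\times S$.

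*The maximum is small.* At this point, the inequality $G>0$ together with (6) and (7) gives
$$0<u(y)<u(x)<2\theta,\qquad u(x)-u(y)\le4\theta r,\qquad G\le\theta r.$$
Put $b=\frac ma-m=4\theta/a\le5\theta$. For the vector $v$ of Lemma 3, direct expansion gives
$$\langle x,v\rangle=u(x)-b-\frac\sigma a,\qquad \langle y,v\rangle=u(y)-b+\sigma,\qquad |v|^2=|p|^2-b^2-\frac{2m}a\,G.$$
Consequently
$$|\langle x,v\rangle|,\ |\langle y,v\rangle|\le6\theta,\qquad |\langle x-y,v\rangle|\le4\theta r,\qquad |v|^2\ge1-4\varepsilon^2-30\theta^2>0.9 .$$
Since $c-1\le r^2/2$, Lemma 3 yields
$$G\le\frac\theta r\cdot\frac{16\theta^2r^2+36\theta^2r^2}{0.9}\le58\,\theta^3r\le\frac{58\cdot25}{1600}\,\varepsilon r\le\varepsilon r .$$
This proves the claim.

*Halving the scale.* Apply the claim to $(o,y)$, where $y\in S$ and $|o-y|\le r/2$. Here $\sigma\le\theta r/4$ and $c-a\le 2r+r^2/8$. By (4),
$$\mp\langle y,n_o\rangle=G(o,y)+2\varepsilon(c-a)+\sigma\le\Big(1+4+\frac r4+\frac{25}4\Big)\varepsilon r\le23\,\varepsilon\,\frac r2 .$$
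Since $o$ and the sign were arbitrary, $(H_{r/2})$ holds. ∎

Now let $y\to x$ along a curve in $S$, and take $r=|x-y|$. We obtain
$$|\langle w,n_x\rangle|\le23\varepsilon\qquad\text{for every unit vector }w\in T_xS. \tag{8}$$

## 5. Proof of the Theorem

Fix $o\in S$ with $\lambda(o)>0$, and take $u$ and $p$ from (4), with either sign. On the compact set $U=\{u\le\theta\}\subset S$, inequalities (5) and (8) give
$$|\nabla u|\le u+24\varepsilon(1+u)\le u+\theta .$$
Put $\nu=|\langle N,p\rangle|$ and $k=1/(4\theta^2)\ge400$. Decomposing $p$ along $x$, $T_xS$ and $N$ gives
$$\nu^2=1-4\varepsilon^2+u^2-|\nabla u|^2 .$$
Hence $\nu(o)\le1$, and on $U$
$$\nu^2\ge1-4\varepsilon^2-3\theta^2\ge1-\frac1k .$$
By (1), we have $\Delta u=2u$ and $\Delta\log\nu\le-2\lambda^2$ on $U$.

The continuous function
$$\Phi=\lambda\,(\theta-u)\,\nu^{-k}$$
is positive at $o$. It therefore attains its maximum over $U$ at a point where $\lambda>0$ and $u<\theta$. At that point, by (1),
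$$0\ge\Delta\log\Phi\ge2(k-1)\lambda^2-2-\frac{2u}{\theta-u}-\frac{(u+\theta)^2}{(\theta-u)^2}.$$
Multiplying by $(\theta-u)^2$ gives
$$2(k-1)\lambda^2(\theta-u)^2\le3\theta^2+u^2\le\frac1k .$$
It follows that
$$\max_U\Phi^2\le\frac1{2k^2}\Big(1-\frac1k\Big)^{-k-1}\le\frac3{2k^2}=24\,\theta^4 .$$
Since $\theta-u(o)=23\varepsilon$ and $\nu(o)\le1$, we conclude that
$$23\,\varepsilon\,\lambda(o)\le\Phi(o)\le5\theta^2=3125\,\varepsilon^2 .$$
Thus $\lambda\le136\,\varepsilon$ everywhere on $S$.

Take $\varepsilon=5(K-1)$ if $K>1$, and let $\varepsilon\to0$ if $K=1$. This gives
$$\|\lambda\|_\infty\le680(K-1)\le680\,K\log K\le700\log K.\qquad∎$$

## 6. Two consequences

**The estimate in terms of the Bers norm.** Suppose that $\Psi$ is conformal outside the unit disc. Let $\|\Psi\|_{\mathcal B}$ be the supremum norm of its Schwarzian derivative there, measured in the hyperbolic metric of curvature $-1$.

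If $\|\Psi\|_{\mathcal B}<\frac12$, the Ahlfors–Weill theorem [AW] extends this conformal map quasiconformally, with Beltrami coefficient at most $2\|\Psi\|_{\mathcal B}$ in modulus. So the optimal constant $K$ of $\Gamma$ satisfies $\frac{K-1}{K+1}\le2\|\Psi\|_{\mathcal B}$. This inequality is trivial if $\|\Psi\|_{\mathcal B}\ge\frac12$. For $K<1.0002$ the Theorem therefore gives
$$\|\lambda\|_\infty\le2800\,\|\Psi\|_{\mathcal B},$$
which implies the Bers-norm form of the estimate in [S].

**Quasi-Fuchsian manifolds.** Suppose the two conformal boundary components of a quasi-Fuchsian manifold are at Teichmüller distance $d\le\frac12\log1.0002$. Its limit set is then the image of $S^1$ under an $e^{2d}$-quasiconformal map. Any closed immersed minimal surface in the manifold pulls back to a properly immersed minimal surface in $\mathbb H^3$ whose asymptotic boundary lies in the limit set. Its principal curvatures are therefore at most $1400\,d<1$ in absolute value. This makes the genus-independent constants in Seppi's almost-Fuchsian criterion explicit.
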